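\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPq}{\mathcal{P}_{\frac1N}}
\newcommand{\PPnr}{\mathcal{P}_{N\text{-rep}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the de Finetti style representation of finite exchangeable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlier, Friesecke and V\"ogler proved that the $k$-point marginals of exchangeable laws of length $N$ on a Polish space $X$ are exactly the mixtures
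\[
\int_{\PPq(X)}F_{N,k}(\lambda)\dd\alpha(\lambda),
\]
where $\lambda$ ranges over empirical measures of $N$ points and $F_{N,k}$ is an explicit universal polynomial. We give a short, self-contained proof of their theorem. It covers the values of all coefficients, the uniqueness of $\alpha$ for $k=N$, and the fact that the $F_{N,k}(\lambda)$ are precisely the extreme points and are all exposed. The polynomial comes from expanding one determinant, the representation from a change of variables, and exposedness from expanding one square.
\end{abstract}

\section{Introduction}

In a symmetric multi-marginal optimal transport problem with $k$-body interactions, the cost of a plan on $X^N$ depends only on its $k$-point marginal. The Coulomb problem of density functional theory \cite{BDG,CFK} is the standard example. One therefore wants to know which measures on $X^k$ occur as such marginals, and what the extreme points of this convex set are. Carlier, Friesecke and V\"ogler \cite{CFV} answered both questions for every Polish space $X$ and all $2\le k\le N$. The purpose of this note is to give a simpler proof of their result.

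\smallskip
{\bf Infinite and finite exchangeability.} By the theorem of de Finetti, Hewitt and Savage \cite{HS}, the first $k$ terms of an infinite exchangeable sequence have a law which is a mixture of product measures $\lambda^{\otimes k}$. For sequences of finite length $N$ this holds only up to an error of order $1/N$ \cite{DF}. The exact substitutes for product measures are the laws of $k$ draws without replacement from an urn containing $N$ points of $X$; see \cite{DF,Kal,KS}.

\smallskip
{\bf Main results.} The theorem of \cite{CFV} has three parts.
\begin{itemize}
\item[(i)] The law of $k$ draws from an urn is an explicit polynomial $F_{N,k}(\lambda)$ in the empirical measure $\lambda$ of the urn. For instance,
\[
F_{N,3}(\lambda)=\frac{N^2}{(N-1)(N-2)}\Big[\lambda^{\otimes3}-\frac3N S_3\big(\id^{\otimes2}_\#\lambda\otimes\lambda\big)+\frac2{N^2}\id^{\otimes3}_\#\lambda\Big].
\]
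\item[(ii)] The $k$-point marginals of exchangeable laws on $X^N$ are exactly the mixtures of these measures. The mixing measure is unique if $k=N$.
\item[(iii)] The $F_{N,k}(\lambda)$ are exactly the extreme points of the set of such marginals, and each of them is exposed.
\end{itemize}
These are Theorems 4.5, 5.1 and 5.3 of \cite{CFV} (numbered as in the arXiv version), and Theorems \ref{T:formula}, \ref{T:rep} and \ref{T:ext} below. On finite state spaces, the cases $k=2$ and $k=3$ had been treated in \cite{FV} and \cite{KY}.

\smallskip
{\bf Comparison of proofs.} In \cite{CFV}, part (i) is reached in four stages: a recursion in $k$, an induction over weighted set partitions, a count of set partitions by block sizes, and a reindexing of integer partitions. Both directions of (ii) are proved by approximation with finitely supported measures, using the closedness of the set of marginals. Exposedness is derived from the tangent inequality for a concave functional, combined with a separate penalty which controls the support.

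Here the condition that the draws be distinct is written as a determinant. Its Leibniz expansion is already the formula in (i), with one term for each permutation of the $k$ draws: the coefficients $1,3,2$ above count the identity, the transpositions and the $3$-cycles. No induction and no set partitions are needed. Part (ii) follows without approximation, since the mixing measure and the symmetric extension can both be written down. For exposedness we use a pair potential whose integral against $F_{N,k}(\theta)$ is a square that vanishes only at $\theta=\lambda$.

\smallskip
{\bf Related work and credit.} The statements belong to \cite{CFV}, and the individual tools are classical. What this note adds is the short route through them. The signed sum over permutations which selects tuples with distinct entries is known as the Li--Wan sieve \cite{LW1,LW2}. It is equivalent to M\"obius inversion on the lattice of set partitions \cite{Rota}, which would also give (i) once the M\"obius function of that lattice has been computed. We use neither result, because the determinant, which is the generalized Kronecker delta of multilinear algebra, proves the identity in one line. The count of permutations by cycle type is Cauchy's. Averaging over urns is the argument of \cite{DF,KS}. The idea of exposing urn laws by a quadratic function of the one-point marginal is due to \cite{FV,CFV}. Our version is the familiar computation showing that exchangeable variables have correlation at least $-1/(N-1)$; see \cite{Ald}. The converse in (iii) adapts the usual proof that extreme probability measures are Dirac masses.

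\smallskip
Sections \ref{S:prel} and \ref{S:urn} fix the notation. Part (i) is proved in Section \ref{S:formula}, and parts (ii) and (iii) in Section \ref{S:rep}. Section \ref{S:conn} reads off the truncation error and the link with the Ewens formula.

\section{Preliminaries and notations}\label{S:prel}

Throughout, $X$ is a nonempty Polish space and $2\le k\le N$. We put $[k]=\{1,\dots,k\}$ and $(N)_k=N(N-1)\cdots(N-k+1)$. The group of permutations of $[k]$ is $\calS_k$. The number of cycles of $\sigma\in\calS_k$, fixed points included, is $\cyc(\sigma)$, so that $\sgn\sigma=(-1)^{k-\cyc(\sigma)}$.

The set $\PP(X)$ of Borel probability measures carries the narrow topology, that is, convergence against functions in $C_b(X)$. We write $\#$ for push-forward, and $\id^{\otimes q}_\#\lambda$ for the image of $\lambda$ under $z\mapsto(z,\dots,z)\in X^q$. The operator $M_k$ takes the marginal on the first $k$ coordinates. The operator $S_k$ averages a measure on $X^k$ over all permutations of the coordinates, and the measures it fixes are called symmetric.

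\begin{defi}
A measure $\mu\in\PP(X^k)$ is $N$-representable if $\mu=M_k\gamma$ for a symmetric $\gamma\in\PP(X^N)$, or equivalently if $\mu=M_kS_N\gamma$ for some $\gamma\in\PP(X^N)$. These measures form a convex set $\PPnr(X^k)$. An element of this set is exposed if, for some $\varphi\in C_b(X^k)$, it is the only minimizer of $\nu\mapsto\int\varphi\dd\nu$ on the set.
\end{defi}

Exposed points are clearly extreme. Tensor products and push-forwards by continuous maps are narrowly continuous \cite{Bil}, and $\nu\mapsto\nu(B)$ is a Borel function for each Borel set $B$. All mixtures of measures below are therefore well defined setwise, and may be tested against bounded Borel functions.

\section{Quantized measures and urn laws}\label{S:urn}

For $x=(x_1,\dots,x_N)\in X^N$ let
\[
\Lambda(x)=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
The map $\Lambda$ is continuous. Its range $\PPq(X)$ is the set of $\frac1N$-quantized probability measures. The next lemma serves only to make sure that this set is Borel.

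\begin{lem}
The set $\PPq(X)$ is closed in $\PP(X)$.
\end{lem}

\begin{proof}
Let $\Lambda(x^n)\to\lambda$. A convergent sequence is tight, so some compact set $K$ has $\Lambda(x^n)(K)>1-\frac1N$ for all $n$. This means $x^n\in K^N$. A subsequence of $(x^n)$ then converges to some $x$, and $\lambda=\Lambda(x)$.
\end{proof}

For a map $m:[k]\to[N]$ write $x\circ m=(x_{m(1)},\dots,x_{m(k)})$. The law of $k$ draws without replacement from the urn $x$ is
\begin{equation}\label{urn}
U_k(x):=M_kS_N\delta_x=\frac1{(N)_k}\sum_{\substack{m:[k]\to[N]\\ \text{injective}}}\delta_{x\circ m}.
\end{equation}
The equality holds because each injection extends to $(N-k)!$ permutations of $[N]$. Directly from the definitions of $M_k$ and $S_N$,
\begin{equation}\label{mix}
M_kS_N\gamma=\int_{X^N}U_k(x)\dd\gamma(x)\qquad\text{for all }\gamma\in\PP(X^N).
\end{equation}

\section{The universal polynomial formula}\label{S:formula}

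A partition of $j\ge1$ is a vector $\bfp=(p_1,\dots,p_n)$ of integers $p_1\ge\dots\ge p_n\ge1$ with sum $j$. Let $|\bfp^{-1}(q)|$ be the number of its entries equal to $q$, and let $\Pi_j^{(k)}$ be the set of partitions of $j$ whose length $n$ satisfies $j+n\le k$. For $\lambda\in\PP(X)$ define, as in \cite{CFV},
\begin{align}
F_{N,k}(\lambda)&=\frac{N^{k-1}}{\prod_{i=1}^{k-1}(N-i)}\Big[\lambda^{\otimes k}+\sum_{j=1}^{k-1}\frac{(-1)^j}{N^j}S_kP_j^{(k)}(\lambda)\Big],\label{F}\\
P_j^{(k)}(\lambda)&=\sum_{\bfp\in\Pi_j^{(k)}}d_\bfp^{(k)}\,\id_\#^{\otimes(p_1+1)}\lambda\otimes\dots\otimes\id_\#^{\otimes(p_n+1)}\lambda\otimes\lambda^{\otimes(k-j-n)},\label{P}\\
d_\bfp^{(k)}&=\frac{k!}{(k-j-n)!}\ \prod_{i=1}^n\frac1{p_i+1}\ \prod_{q\ge1}\frac1{|\bfp^{-1}(q)|!}.\label{d}
\end{align}

\begin{thm}\label{T:formula}
For every $x\in X^N$,
\begin{equation}\label{main}
M_kS_N\delta_x=F_{N,k}(\Lambda(x)).
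\end{equation}
In particular, for $\lambda\in\PPq(X)$ the measure $F_{N,k}(\lambda)$ is a symmetric probability measure, with one-point marginal $\lambda$ and $l$-point marginal $F_{N,l}(\lambda)$ for $2\le l\le k$. For $1\le j\le k-1$, the total mass of $P_j^{(k)}(\lambda)$ is
\begin{equation}\label{sumrule}
\sum_{\bfp\in\Pi_j^{(k)}}d_\bfp^{(k)}=\sum_{1\le i_1<\dots<i_j\le k-1}i_1\cdots i_j=:c_j^{(k)}.
\end{equation}
\end{thm}

\begin{proof}
Given $m:[k]\to[N]$, the matrix $(\one_{m(s)=m(t)})_{s,t\in[k]}$ is the identity if $m$ is injective, and has two equal rows otherwise. The Leibniz formula therefore gives
\begin{equation}\label{det}
\one_{m\text{ injective}}=\det\big(\one_{m(s)=m(t)}\big)_{s,t\in[k]}=\sum_{\sigma\in\calS_k}\sgn\sigma\;\one_{m\circ\sigma=m}.
\end{equation}
Put $\lambda=\Lambda(x)$. Let $\lambda_\sigma\in\PP(X^k)$ be the law of the vector obtained by drawing one independent sample from $\lambda$ for each cycle of $\sigma$, and placing it in all coordinates of that cycle. A map with $m\circ\sigma=m$ amounts to a free choice of one index in $[N]$ for each cycle, so
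\[
\sum_{m:\,m\circ\sigma=m}\delta_{x\circ m}=N^{\cyc(\sigma)}\lambda_\sigma.
\]
Multiply \eqref{det} by $\delta_{x\circ m}$ and sum over all $m$. By \eqref{urn}, the result is
\begin{equation}\label{perm}
\boxed{\;U_k(x)=\frac{N^k}{(N)_k}\sum_{\sigma\in\calS_k}\Big(-\frac1N\Big)^{k-\cyc(\sigma)}\lambda_\sigma.\;}
\end{equation}

It remains to apply $S_k$, which fixes the left side, and to collect equal terms. The identity permutation contributes $\lambda^{\otimes k}$. Any other $\sigma$ has nontrivial cycles of lengths $p_1+1,\dots,p_n+1$ for a unique $j$ and $\bfp\in\Pi_j^{(k)}$. It then has $k-j-n$ fixed points, so $k-\cyc(\sigma)=j$, and up to the order of the coordinates $\lambda_\sigma$ is the tensor product in \eqref{P}. To count these $\sigma$, fill $n$ brackets of lengths $p_1+1,\dots,p_n+1$ with distinct elements of $[k]$. There are $k!/(k-j-n)!$ fillings. Each $\sigma$ arises $\prod_i(p_i+1)\prod_q|\bfp^{-1}(q)|!$ times, by rotating within brackets and permuting brackets of equal length. Their number is thus $d_\bfp^{(k)}$, which proves \eqref{main}.

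The claims about marginals are evident for the left side of \eqref{main}. Finally, taking total masses in \eqref{main} gives
\[
\prod_{i=1}^{k-1}(N-i)=N^{k-1}+\sum_{j=1}^{k-1}(-1)^jN^{k-1-j}\sum_{\bfp\in\Pi_j^{(k)}}d_\bfp^{(k)}.
\]
This holds for every integer $N\ge k$, and comparing coefficients yields \eqref{sumrule}.
\end{proof}

\section{Integral representation and extreme points}\label{S:rep}

\subsection{De Finetti style representation}

\begin{thm}\label{T:rep}
A measure $\mu\in\PP(X^k)$ is $N$-representable if and only if
\begin{equation}\label{rep}
\mu=\int_{\PPq(X)}F_{N,k}(\lambda)\dd\alpha(\lambda)
\end{equation}
for some $\alpha\in\PP(\PP(X))$ with $\alpha(\PPq(X))=1$. For $k=N$ there is only one such $\alpha$, namely $\Lambda_\#\mu$.
\end{thm}

\begin{proof}
If $\mu=M_kS_N\gamma$, then \eqref{mix} and \eqref{main} give $\mu=\int F_{N,k}(\Lambda(x))\dd\gamma(x)$. This is \eqref{rep} with $\alpha=\Lambda_\#\gamma$.

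Conversely, assume \eqref{rep}. By Theorem \ref{T:formula}, $\int F_{N,N}(\lambda)\dd\alpha(\lambda)$ is a symmetric probability measure on $X^N$ whose $k$-point marginal is $\mu$.

For $\lambda=\Lambda(x)$, the measure $F_{N,N}(\lambda)=S_N\delta_x$ is carried by the rearrangements of $x$, so $\Lambda_\#F_{N,N}(\lambda)=\delta_\lambda$. If $k=N$, pushing \eqref{rep} forward by $\Lambda$ therefore gives $\Lambda_\#\mu=\alpha$.
\end{proof}

\subsection{Extremal and exposed $N$-representable measures}

\begin{thm}\label{T:ext}
The extreme points of $\PPnr(X^k)$ are exactly the measures $F_{N,k}(\lambda)$ with $\lambda\in\PPq(X)$. All of them are exposed.
\end{thm}

\begin{proof}
Let $\mu=M_kS_N\gamma$ be extreme. Choose $x$ in the support of $\gamma$, and let $\gamma_\varepsilon$ be $\gamma$ conditioned on the ball of radius $\varepsilon$ about $x$. Then $\gamma$ is a convex combination of $\gamma_\varepsilon$, with positive weight, and another probability measure. Extremality forces $\mu=M_kS_N\gamma_\varepsilon$. As $\varepsilon\to0$ we have $\gamma_\varepsilon\to\delta_x$, and hence $\mu=M_kS_N\delta_x=F_{N,k}(\Lambda(x))$.

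Now fix $\lambda\in\PPq(X)$. We show that $F_{N,k}(\lambda)$ is exposed, and so extreme. Let $A$ be the finite set of atoms of $\lambda$, and choose $\rho>0$ so that the open balls of radius $\rho$ about these atoms are disjoint. Define a bounded continuous map $h:X\to\R^A$ by
\[
h_a=u_a-\lambda(\{a\}),\qquad u_a(z)=\max\{0,\,1-\dist(z,a)/\rho\}\qquad(a\in A).
\]
Then, for $\theta\in\PP(X)$,
\begin{equation}\label{sep}
\int h\dd\theta=0\quad\Longleftrightarrow\quad\theta=\lambda.
\end{equation}
Indeed, if $\int h\dd\theta=0$ then $\int\sum_au_a\dd\theta=1$. Since $\sum_au_a$ equals $1$ on $A$ and is smaller elsewhere, $\theta$ is carried by $A$. Hence $\theta(\{a\})=\int u_a\dd\theta=\lambda(\{a\})$ for all $a\in A$. The converse is clear.

Consider the pair potential
\[
\varphi(z_1,\dots,z_k)=|h(z_1)|^2+(N-1)\,h(z_1)\cdot h(z_2).
\]
For $\theta=\Lambda(x)$, equations \eqref{main} and \eqref{urn} give
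\[
\int\varphi\dd F_{N,k}(\theta)=\frac1N\sum_i|h(x_i)|^2+\frac1N\sum_{i\ne i'}h(x_i)\cdot h(x_{i'})=N\Big|\int h\dd\theta\Big|^2.
\]
So for any $\mu\in\PPnr(X^k)$, written in the form \eqref{rep},
\[
\int\varphi\dd\mu=N\int_{\PPq(X)}\Big|\int h\dd\theta\Big|^2\dd\alpha(\theta)\ge0.
\]
By \eqref{sep}, the value $0$ is attained at $F_{N,k}(\lambda)$, and it forces $\alpha=\delta_\lambda$. Thus $F_{N,k}(\lambda)$ is the only minimizer.
\end{proof}

\section{Truncation error and the Ewens formula}\label{S:conn}

Two further observations of \cite{CFV} can be read off from \eqref{perm}.

1) Every $\lambda_\sigma$ is a probability measure, and there are $k!-1$ permutations other than the identity. Dropping the terms with $j>r$ from the bracket in \eqref{F} therefore changes the bracket by at most
\[
\sum_{j>r}c_j^{(k)}N^{-j}\le\frac{k!-1}{N^{r+1}}
\]
in total variation. The bound is uniform in $\lambda$, so it survives integration against $\alpha$. This is the exponential decay of the correlated corrections. The case $r=0$ recovers the order $1/N$ in the bound of Diaconis and Freedman \cite{DF}.

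2) The coefficient of $\lambda_\sigma$ in \eqref{perm} is the value at $\vartheta=-N$ of
\[
\frac{\vartheta^{\cyc(\sigma)}}{\vartheta(\vartheta+1)\cdots(\vartheta+k-1)}.
\]
For $\vartheta>0$ this is the Ewens weight of the permutation $\sigma$, and summing it over a cycle type gives the Ewens sampling formula. This accounts for the connection found in \cite[Section 7]{CFV}. A related view, in terms of sampling from sets of formally negative size, appears in \cite{Ng}.

\end{document}
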